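\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rL}{\mathbf L}
\newcommand{\dP}{\mathbb P}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\cl}[1]{[#1]_{\Eo}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bez}{\smallsetminus}
\newcommand{\om}{\omega}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{A Groszek--Laver pair of $\mathsf E_0$-classes from a Luzin set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 03E35; Secondary 03E45}
\keywords{Forcing, ordinal definability, Groszek--Laver pair,
strongly Luzin set}

\begin{abstract}
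Golshani, Kanovei and Lyubetsky found a generic extension
$\mathbf L[x,y]$ in which two non-ordinal-definable
$\mathsf E_0$-classes have a $\varPi^1_2$ union.
We give a short proof of their theorem. It uses a
$\sigma$-centered forcing with finite conditions in place of
perfect trees.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Groszek--Laver pair} is a two-element set of sets of reals
which is ordinal-definable ($\OD$) although its elements are not.
The name refers to \cite{gl}, where the constructibility degrees of
two mutually generic Sacks reals are shown to form such a pair.

Those degrees are uncountable. Golshani, Kanovei and Lyubetsky
\cite{gkl} showed that the two sets can be countable, and can even be
classes of the relation $\Eo$ of eventual equality on $2^\om$.
The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{gkl}]\label{mt}
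There is a generic extension $\rL[x,y]$ of the constructible
universe $\rL$, where $x,y\in2^\om$, in which
$\cl x\cup\cl y$ is a lightface $\varPi^1_2$ set while neither
$\cl x$ nor $\cl y$ is $\OD$.
\end{theorem}

Our forcing starts from a definable set $F\subseteq\om^\om$ of
mutually generic Cohen functions in $\rL$. It adds two disjoint
infinite sets $x,y\subseteq\om$ which \emph{avoid} every $f\in F$:
only finitely often does one pass from an element $m$ of the set to
the next one by applying $f$. Avoiding all of $F$ is a $\varPi^1_2$
property. A single density argument shows that the only infinite sets
with this property in the extension are the finite modifications of
$x$ and $y$.

The proof in \cite{gkl} uses a conditional product of a forcing by
$\Eo$-large trees. That forcing is built in $\om_1$ stages by generic
fusion, following Jensen \cite{jen}. Later Kanovei and Lyubetsky
\cite{kl2} obtained a $\varPi^1_2$ Groszek--Laver pair of countable
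sets by splitting one $\varPi^1_2$ $\Eo$-class according to parity.
(Taking partial sums modulo $2$ turns the two halves into
$\Eo$-classes.) Their deduction is brief, but it rests on a
Jensen-type forcing by Silver trees, as in \cite{kl1}, whose
construction contains the main work. Enayat and Kanovei \cite{ek},
following Solovay, found a Groszek--Laver pair in the Sacks model;
its members are uncountable.

The proof below needs no fusion, no inductive construction of the
forcing, and no preservation of pre-dense sets. Apart from basic facts
about forcing and $\rL$, it uses only the $\Delta$-system lemma
(see \cite{jech} for all of these). Several of its ingredients have
earlier sources. The idea of forcing with finite stems and side
conditions from a definable family of generic functions goes back to
the almost disjoint forcing of Jensen and Solovay \cite{js}, which
produced a nonconstructible $\varPi^1_2$ singleton. Our side
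conditions act as in Miller's eventually different forcing
\cite{mil}. The property of $F$ that we need is a known
strengthening of the Luzin property \cite{tod,krs}. The final symmetry
argument adapts the left--right exchange of \cite{gkl}.

Section~\ref{luz} provides the set $F$, and Section~\ref{for} defines
the forcing. Section~\ref{key} determines the reals that avoid $F$ in
the extension, and Section~\ref{mod} completes the proof.
Section~\ref{rem} contains two complements.

\section{A definable strongly Luzin set}\label{luz}

\begin{definition}\label{sl}
An uncountable set $F\subseteq\om^\om$ is \emph{strongly Luzin} if for
every $j\ge1$ and every dense open $O\subseteq(\om^\om)^j$ there is a
countable $F_0\subseteq F$ such that all $j$-tuples of distinct
elements of $F\bez F_0$ belong to $O$.
\end{definition}

\begin{lemma}\label{F}
There is a set $F\in\rL$ which is strongly Luzin in $\rL$ and is
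$\varSigma^1_2$ in every generic extension of $\rL$.
\end{lemma}

\begin{proof}
Argue in $\rL$. Let $T$ be $\ZFC$ without the power set axiom, plus
``$\mathbf V=\rL$ and every set is countable''. Call $\alpha<\om_1$
\emph{good} if $\rL_\alpha\models T$. Since $\rL_{\om_1}\models T$,
the good ordinals are unbounded in $\om_1$ by condensation.
For good $\alpha$, let $f_\alpha$ be the $<_{\rL}$-least element of
$\om^\om$ that is Cohen generic over $\rL_\alpha$. Put
$F=\{f_\alpha:\alpha\text{ is good}\}$.

If $\alpha<\beta$ are good, then $\rL_\alpha$ is countable in
$\rL_\beta$, so $\rL_\beta$ contains a Cohen generic function over
$\rL_\alpha$. As $\rL_\beta$ is an initial segment of $<_{\rL}$, it
contains $f_\alpha$ and computes it correctly. On the other hand
$f_\beta\notin\rL_\beta$. Hence the $f_\alpha$ are distinct and $F$ is
uncountable.

Let $\alpha_1<\dots<\alpha_j$ be good. Each $f_{\alpha_i}$ is generic
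over $\rL_{\alpha_i}$, which contains the preceding ones. By the
product lemma, $\ang{f_{\alpha_1},\dots,f_{\alpha_j}}$ is
$(\om^{<\om})^j$-generic over $\rL_{\alpha_1}$, and so are its
permutations. Now, given a dense open $O\subseteq(\om^\om)^j$, let $D$
be the dense set of those tuples in $(\om^{<\om})^j$ whose basic
neighbourhood is included in $O$. Take a good $\gamma$ with
$D\in\rL_\gamma$. Then
$F_0=\{f_\alpha:\alpha<\gamma\text{ is good}\}$ is as required in
Definition~\ref{sl}.

Finally, the transitive models of $T$ are levels of $\rL$. So in any
generic extension, $f\in F$ if and only if some countable transitive
model of $T$ contains $f$ and satisfies ``$f=f_\alpha$ for some good
$\alpha$''. When the model is coded by a real, this becomes a
$\varSigma^1_2$ formula, because well-foundedness is $\varPi^1_1$ and
the remaining clauses are $\varDelta^1_1$.
\end{proof}

We fix this set $F$ for the rest of the proof.

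\section{The forcing}\label{for}

We identify elements of $2^\om$ with subsets of $\om$, and functions
with their graphs. A \emph{step} of a set $z\subseteq\om$ is a pair
$\ang{m,k}$ of consecutive elements $m<k$ of $z$. The set $\st(z)$ of
all steps of $z$ is a partial function from $\om$ to $\om$. Note that
no step ends in $0$. We say that $z$ \emph{avoids} $f\in\om^\om$ if
$\st(z)\cap f$ is finite. This property depends only on $\cl z$.

\begin{definition}[in $\rL$]\label{P}
The forcing $\dP$ consists of all triples $p=\ang{s_p,t_p,E_p}$, where
$s_p,t_p\subseteq\om$ are disjoint non-empty finite sets and
$E_p\subseteq F$ is finite. Put
\[
h_p=\max(s_p\cup t_p)\quad\text{and}\quad
\st(p)=\st(s_p)\cup\st(t_p).
\]
We let $q\le p$ ($q$ is stronger) if
\begin{enumerate}
\item[(a)] $s_q\cap[0,h_p]=s_p$, \ $t_q\cap[0,h_p]=t_p$, \ and
$E_q\supseteq E_p$;
\item[(b)] $\st(q)\bez\st(p)$ is disjoint from every $f\in E_p$.
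\end{enumerate}
\end{definition}

Enlarging $E_p$ strengthens $p$. In particular $\dP$ is
$\sigma$-centered, so it preserves cardinals. For distinct $k,l>h_p$
put
\[
p[k,l]=\ang{s_p\cup\{k\},\,t_p\cup\{l\},\,E_p}.
\]
The only new steps are $\ang{\max s_p,k}$ and $\ang{\max t_p,l}$.
Since $E_p$ is finite,
\begin{equation}\label{ext}
p[k,l]\le p\quad\text{for all sufficiently large distinct }k,l.
\end{equation}

From now on $G\subseteq\dP$ is generic over $\rL$, and
\[
x=\bigcup_{p\in G}s_p,\qquad y=\bigcup_{p\in G}t_p.
\]
We write $\dot x,\dot y$ for the canonical names of these reals.

\begin{lemma}\label{gen}
The sets $x,y$ are disjoint and infinite, and they avoid every
$f\in F$. Moreover, $\rL[G]=\rL[x,y]$.
\end{lemma}

\begin{proof}
The sets are disjoint by (a) and infinite by \eqref{ext}. Every
$p\in G$ satisfies
\begin{quote}
$(*)$ \ $x\cap[0,h_p]=s_p$, \ $y\cap[0,h_p]=t_p$, and no step of $x$
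or $y$ outside $\st(p)$ belongs to any $f\in E_p$.
\end{quote}
By density, each $f\in F$ belongs to $E_p$ for some $p\in G$, so $x$
and $y$ avoid $f$.

Conversely, suppose that $p\in\dP$ satisfies $(*)$. If $q\in G$ and
$h_q\ge h_p$, then $\ang{s_q,t_q,E_q\cup E_p}$ extends both $p$ and
$q$. Thus $p$ is compatible with every member of $G$, and $p\in G$.
Therefore $(*)$ defines $G$ in $\rL[x,y]$.
\end{proof}

\section{Reals that avoid the Luzin set}\label{key}

The next lemma is the core of the proof.

\begin{lemma}\label{meet}
Let $Y\in\rL[G]$ be an infinite partial function from $\om$ to $\om$,
disjoint from $\st(x)\cup\st(y)$. Then $Y\cap f$ is infinite for some
$f\in F$.
\end{lemma}

\begin{proof}
Otherwise some $p_0\in\dP$ forces that a name $\dot Y$ denotes a
counterexample. We argue in $\rL$. For each $f\in F$ choose
$p_f\le p_0$ and $n_f<\om$ such that $f\in E_{p_f}$ and
\begin{equation}\label{no}
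p_f\Vdash\ang{m,f(m)}\notin\dot Y\quad\text{for all }m\ge n_f.
\end{equation}
By the $\Delta$-system lemma, there are an uncountable $F'\subseteq F$
and fixed $s,t,R,n,j$ such that for all $f\in F'$
\[
n_f=n\quad\text{and}\quad p_f=\ang{s,t,R\cup A_f},
\]
where the sets $A_f$ are pairwise disjoint and have $j$ elements each.
Discarding the finitely many $f$ in the root $R$, we also have
$f\in A_f$. Put $p=\ang{s,t,R}$. Since $E_{p_0}\subseteq R$, we have
$p\le p_0$.

Let $O$ be the set of all $\ang{g_1,\dots,g_j}\in(\om^\om)^j$ for which
there exist $q\le p$ and $m\ge n$ such that
\begin{enumerate}
\item[(i)] $q\Vdash\ang{m,g_1(m)}\in\dot Y$;
\item[(ii)] $\st(q)\bez\st(p)$ is disjoint from $g_1\cup\dots\cup g_j$.
\end{enumerate}
For fixed $q$ and $m$ these requirements involve finitely many values
of the $g_i$. Hence $O$ is open.

We claim that $O$ is dense. Let $u_1,\dots,u_j\in\om^{<\om}$ have a
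common length $N>\max\{n,h_p\}$. By \eqref{ext}, there are $k,l\ge N$,
greater than all values of the $u_i$, such that $p[k,l]\le p$.
Since $\dot Y$ is forced to have infinite domain, there are
$q\le p[k,l]$, $m\ge N$ and $r<\om$ with
$q\Vdash\ang{m,r}\in\dot Y$. Then $\ang{m,r}\notin\st(q)$, because $q$
forces $\dot Y$ to be disjoint from $\st(q)$.

Extend each $u_i$ by zeros to a function $g_i\in\om^\om$, with the one
exception that $g_1(m)=r$. Then (i) holds. To verify (ii), consider a
step in $\st(q)\bez\st(p)$. If it is $\ang{\max s,k}$ or
$\ang{\max t,l}$, then it starts below $N$, and it belongs to no $g_i$
by the choice of $k,l$. Any other such step starts at or above $N$. It
does not end in $0$ and it is not $\ang{m,r}$, so again it belongs to
no $g_i$. This proves the claim.

Take a countable set $F_0$ for $O$ as in Definition~\ref{sl}. The
uncountably many sets $A_f$ are pairwise disjoint, so one of them
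misses $F_0$. List it as $g_1,\dots,g_j$ with $g_1=f$. This tuple
belongs to $O$; let $q$ and $m$ witness that. The condition
$\ang{s_q,t_q,E_q\cup A_f}$ extends $q$. It also extends $p_f$, by
$q\le p$ and (ii). But then (i) contradicts \eqref{no}.
\end{proof}

\begin{corollary}\label{only}
In $\rL[G]$, a set $z\subseteq\om$ belongs to $\cl x\cup\cl y$ if and
only if it is infinite and avoids every $f\in F$.
\end{corollary}

\begin{proof}
The ``only if'' part follows from Lemma~\ref{gen}. Conversely, let $z$
be infinite and avoid every $f\in F$. By Lemma~\ref{meet}, the set
$\st(z)\bez(\st(x)\cup\st(y))$ is finite. Choose $m\in z$ such that
every step of $z$ starting at or above $m$ is a step of $x$ or of $y$.
Then $m\in x\cup y$, say $m\in x$. Since $x\cap y=\varnothing$, the
step of $z$ from $m$ is a step of $x$, and so it ends in $x$. By
induction, $z$ and $x$ agree from $m$ on.
\end{proof}

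\section{The model}\label{mod}

We now check that $\rL[G]=\rL[x,y]$ satisfies Theorem~\ref{mt}.

\begin{corollary}\label{pi}
The set $\cl x\cup\cl y$ is $\varPi^1_2$ in $\rL[G]$.
\end{corollary}

\begin{proof}
By Corollary~\ref{only}, it is defined by the formula
\[
z\text{ is infinite}\ \land\
\forall f\in\om^\om\,
\bigl(f\in F\Rightarrow\st(z)\cap f\text{ is finite}\bigr),
\]
and $F$ is $\varSigma^1_2$ by Lemma~\ref{F}.
\end{proof}

\begin{lemma}\label{sym}
Neither $\cl x$ nor $\cl y$ is $\OD$ in $\rL[G]$.
\end{lemma}

\begin{proof}
The two classes are disjoint and their union is $\OD$, so it suffices
to treat $\cl x$. Suppose that $p$ forces a formula $\vartheta$ with
ordinal parameters to define $\cl{\dot x}$. By \eqref{ext}, choose
$k\ne l$ such that both $p'=p[k,l]$ and $p''=p[l,k]$ extend $p$.
For $q\le p'$, exchange the parts added after $p'$ and attach them
to $p''$:
\[
\pi q=\bigl\langle\, s_{p''}\cup(t_q\bez t_{p'}),\ \
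t_{p''}\cup(s_q\bez s_{p'}),\ \ E_q\,\bigr\rangle .
\]
Since $\max s_{p''}=l=\max t_{p'}$ and $\max t_{p''}=k=\max s_{p'}$,
we have
\[
h_{\pi q}=h_q\quad\text{and}\quad
\st(\pi q)\bez\st(p'')=\st(q)\bez\st(p').
\]
Hence $\pi\in\rL$ is an order isomorphism from $\{q:q\le p'\}$ onto
$\{q:q\le p''\}$. Its inverse is given by the same rule with $p'$ and
$p''$ interchanged.

Let $G'\ni p'$ be generic over $\rL$, with reals $x',y'$. The map $\pi$
carries it to a generic filter $G''\ni p''$ with $\rL[G'']=\rL[G']$,
whose first real $x''$ is $\Eo$-equivalent to $y'$. Both filters
contain $p$. So in this one model $\vartheta$ defines both $\cl{x'}$
and $\cl{x''}=\cl{y'}$. This is impossible, as $x'$ and $y'$ are
disjoint and infinite.
\end{proof}

Corollary~\ref{pi} and Lemma~\ref{sym} prove Theorem~\ref{mt}.\qed

\section{Concluding remarks}\label{rem}

(I) As in the example of \cite{gl}, our two reals have incomparable
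constructibility degrees. Indeed, suppose that $p$ forces $\dot y$ to
be the $\xi$th element in the canonical wellordering of $\rL[\dot x]$.
Take sufficiently large $l_0\ne l_1$, and then sufficiently large
$k\ne n$ above them, so that both conditions
\[
p_i=\ang{s_p\cup\{k\},\,t_p\cup\{l_i,n\},\,E_p},\qquad i=0,1,
\]
extend $p$. Replacing $l_0$ by $l_1$ is an isomorphism from the cone
below $p_0$ onto the cone below $p_1$. It preserves the first generic
real and changes the second, contrary to the choice of $p$. Thus
$y\notin\rL[x]$, and likewise $x\notin\rL[y]$. We make no claim that
these degrees are minimal.

\medskip
(II) The last remark of \cite{gkl} asks about ground models other than
$\rL$ and $\rL[a]$, $a\in2^\om$. In our proof, constructibility serves
only to supply a strongly Luzin set and its $\varSigma^1_2$
definition. Let $V$ be any model of $\ZFC$ with a strongly Luzin set
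$F$, and define $\dP$ from $F$ in $V$. The same arguments show that in
$V[x,y]$ the pair $\{\cl x,\cl y\}$ is definable from $F$, while
neither of its members is definable from parameters in $V$.

\end{document}
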